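# Approximate Verification and Synthesis for Markov Decision Processes as Distribution Transformers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a strategy, a Markov decision process (MDP) produces one infinite sequence of probability distributions. Exact questions about such sequences are Skolem-hard already for Markov chains, but for Markov chains they are known to become decidable when an arbitrarily small error is tolerated. We prove that the same holds for all finite MDPs, with no assumption of ergodicity, aperiodicity or contraction.

(a) For every $\varepsilon>0$ we construct a finite graph whose paths describe the sequences produced by all strategies, with error at most $\varepsilon$ at every time.

(b) Approximating the best margin with which an $\omega$-regular property of the distributions can be satisfied is PSPACE-complete, and ultimately periodic strategies suffice.

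(c) The optimal long-run average of a Lipschitz function of the distributions can be approximated in PSPACE. This covers teams of independent agents that share a reward and cannot communicate.

## 1 Introduction

Markov decision processes (MDPs) describe systems in which controlled choices alternate with random events. Their specifications usually concern a single run. When the MDP models each member of a large population, such as a swarm of robots or a colony of cells, one cares instead about the distribution of the population at each step. The MDP is then a *transformer of distributions* [5, 9, 17]. A typical requirement is that no region ever holds more than a third of the population, and that infinitely often half of it is at a charging station.

Such requirements are hard to check exactly. Even for a Markov chain, asking whether the probability of a state ever equals a given number is as hard as the Skolem problem [2]. Agrawal, Akshay, Genest and Thiagarajan [1] avoided this obstacle by allowing an error $\varepsilon>0$ in the distributions, and showed that approximate model checking of Markov chains is decidable. Their method describes the limit behaviour of the powers of one matrix. An MDP has uncountably many trajectories, most of which have no limit behaviour. To our knowledge, it has remained open whether approximate verification and synthesis are decidable for arbitrary MDPs.

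In this paper we show that they are. The main result is a finite abstraction (Theorem 1). For every MDP and every $\varepsilon>0$ there is a graph of exponential size, labelled by distributions, such that every trajectory of the MDP stays within $\varepsilon$ of some path forever, and every path stays within $\varepsilon$ of some trajectory forever.

It follows that approximate synthesis and verification for $\omega$-regular specifications are in PSPACE, and we give a matching lower bound (Theorem 2). In particular, the exact problem is decidable on every instance whose optimal margin is not zero. The abstraction also gives the value of mean-payoff objectives with nonconvex rewards (Theorem 3). Table 1 compares these results with earlier ones.

| Model | Objectives | Result |
|---|---|---|
| Markov chains | LTL, approximately | decidable [1] |
| MDPs with a unique compact invariant set | robust propositions | decidable [9] |
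| MDPs | qualitative synchronization | PSPACE- or PTIME-complete [12, 13] |
| MDPs | safety, reach-avoid, $\omega$-regular | sound template-based methods [3, 4, 6] |
| **MDPs** | **$\omega$-regular, approximately** | **PSPACE-complete** |
| **Teams of independent MDPs** | **mean payoff, approximately** | **in PSPACE** |

*Table 1. Objectives on sequences of distributions (new results in boldface).*

The difficulty is that rounding errors accumulate over infinite time. We control them with an idea that Doyen, Massart and Shirmohammadi [12] used to prove that limit-sure and almost-sure weak synchronization coincide. Probability mass that has fallen out of step need not be written off: what matters is its *shift* modulo a period, and a strategy that accounts for shifts can recover it.

We use this idea twice. First, a rounding error that respects shifts can be repaired, so errors of this kind may occur at every step. Second, a move that can change a shift or an end component may be rescheduled to another time with the same residue, so all such moves can be packed into boundedly many steps.

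**Related Works and Applications.** Korthikanti et al. [17] introduced a logic for MDPs as distribution transformers and proved undecidability of its model-checking problem. Chadha et al. [9] recovered decidability for robust propositions under a contraction-type hypothesis. Akshay, Genest and Vyas [5] decide safety in a polytope when the initial distribution is quantified over the polytope. The certificate methods of [3, 4, 6] apply to general MDPs, but their algorithms are complete only relative to a chosen template. Qualitative synchronization is also solved for stochastic games [11], which we do not treat.

Our strategies observe the current state, as in [12]. For blind strategies no computable abstraction of this kind exists, since the value of a probabilistic automaton cannot be approximated [19].

Several ingredients are borrowed. Finite approximate abstractions are standard in control theory under incremental stability [21], a property that MDPs need not have. The margin of a specification is the robust semantics of Fainekos and Pappas [14]. The proof of Lemma 4 is a Doeblin coupling with a simulated copy, a device that Hong et al. [15] use for restless bandits.

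One application is decentralized control. In the transition-independent model of Becker et al. [8], each agent controls and observes its own MDP, and the reward depends on all agents. Petrik and Zilberstein [20] studied the average reward of this model for stationary policies. For agents with no shared random state, we approximate the optimum over all strategies.

## 2 Markov Decision Processes and Distribution Sequences

We write $\mathcal D(S)$ for the set of probability distributions on a finite set $S$, and $\|\cdot\|$ for the $\ell_1$-norm. If two random variables differ with probability at most $p$, then their laws are at distance at most $2p$.

An *MDP* $\mathcal M=\langle Q,A,\delta,d_0\rangle$ has finite sets of states $Q$ and actions $A$, a transition function $\delta:Q\times A\to\mathcal D(Q)$, and an initial distribution $d_0$. Numbers in the input, including $\varepsilon$, are rationals written in binary. Let $n=|Q|$, and let $\eta$ be the minimum of $\frac12$ and the positive transition probabilities.

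The elements of $Q\times A$ are called *pairs*. For $y\in\mathbb R^{Q\times A}$ we define two vectors in $\mathbb R^Q$:
$$\hat y(q)=\sum_a y(q,a),\qquad \delta(y)=\sum_{q,a}y(q,a)\,\delta(q,a).$$
Both maps are linear, and neither increases the norm.

**Strategies and flows.** A *strategy* maps each finite history to a distribution over actions. Its *outcome* is the sequence $y=y_0y_1\dots$, where $y_t$ is the law of the pair at time $t$. A strategy is *counting* if it depends only on the time and the current state. It is *ultimately periodic* if, in addition, it is periodic in time after a finite prefix.

For a sequence $w$ in $\mathcal D(Q\times A)$, define its *errors* by
$$e_0=\hat w_0-d_0,\qquad e_t=\hat w_t-\delta(w_{t-1})\quad(t\ge1).$$
A *flow* is a sequence whose errors are all zero. Flows that start from another distribution or at another time are defined in the same way. Every outcome is a flow. More generally, so is the sequence of laws of any *agent* that moves according to $\delta$ and chooses its actions using private memory and randomness.

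The *counting strategy of $w$* plays $a$ in state $q$ at time $t$ with probability $w_t(q,a)/\hat w_t(q)$, and plays uniformly if $\hat w_t(q)=0$. The next lemma contains the classical fact [10] that every flow is an outcome.

**Lemma 1.** *The outcome $y$ of the counting strategy of $w$ satisfies $\|y_t-w_t\|\le\sum_{u\le t}\|e_u\|$ for all $t$.*

*Proof.* The distributions $y_t$ and $w_t$ arise from $\hat y_t$ and $\hat w_t$ through the same action probabilities, so $\|y_t-w_t\|=\|\hat y_t-\hat w_t\|$. This equals $\|e_0\|$ for $t=0$, and is at most $\|y_{t-1}-w_{t-1}\|+\|e_t\|$ for $t\geq1$. ∎

**Abstractions.** Two sequences $y,w$ are *$\varepsilon$-close* if $\|y_t-w_t\|\le\varepsilon$ for all $t$. Consider a finite directed graph with a set of initial vertices and a labelling of the vertices by $\mathcal D(Q\times A)$. A *trace* is the label sequence of an infinite path from an initial vertex. The graph is an *$\varepsilon$-abstraction* of $\mathcal M$ if every flow is $\varepsilon$-close to a trace and every trace is $\varepsilon$-close to a flow.

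**Specifications.** An *atom* is an inequality $\langle c,y_t\rangle\ge0$ with $c\in[-1,1]^{Q\times A}$. Since $y_t$ has mass 1, every non-strict affine inequality has this form after scaling. A *specification* $\varphi$ is one of the following:

- an LTL formula built from atoms with $\wedge$, $\vee$, next, until and release;
- a nondeterministic Büchi automaton whose transitions are guarded by positive Boolean combinations of atoms.

Let $\varphi^\tau$ be obtained by replacing each atom by $\langle c,y_t\rangle\ge\tau$. The *margin* of a sequence is the supremum of the $\tau\in[-1,1]$ for which it satisfies $\varphi^\tau$, or $-1$ if there is none. A sequence with positive margin satisfies $\varphi$, and one with negative margin violates it. Since $\varphi$ is monotone in its atoms, the margins of $\varepsilon$-close sequences differ by at most $\varepsilon$.

**Decision problems.** The *value* $\mathrm{val}(\varphi)$ is the supremum of the margins of all flows. The *approximate synthesis problem* asks, given $\mathcal M$, $\varphi$ and $\varepsilon$, for a rational within $\varepsilon$ of $\mathrm{val}(\varphi)$. Verifying a property for all strategies is the same problem for the negated property, where the negation of an atom is expressed by replacing $c$ by $-c$.

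## 3 Finite Abstraction

We construct an $\varepsilon$-abstraction for every MDP. A plain grid does not work, as the following example shows.

Let all the mass start in a state $q$. One action stays in $q$. The other leads to two absorbing states $q_1,q_2$ with probability $\frac12$ each. Every flow gives equal mass to $q_1$ and $q_2$. Now consider a sequence that releases mass $\gamma$ from $q$ at each step and credits all of it to $q_1$. Its errors have norm at most $\gamma$, yet it ends with all the mass in $q_1$. Similarly, in a deterministic cycle of length two, small errors can gradually carry all the mass from one position to the other.

We first identify the errors that are harmless. We then show that the other errors can be confined to boundedly many steps.

### 3.1 End components and shifts

An *end component* is a nonempty set $C$ of pairs such that every successor of a pair of $C$ is the state of some pair of $C$, and the resulting graph is strongly connected [7]. Let $E$ be the union of all end components. We call the pairs in $E$ *inner*, and the other pairs *exits*. Let $Q_E$ be the set of states that have an inner pair. The inner pairs partition $Q_E$ into the maximal end components, which are computable in polynomial time [7].

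The graph of a maximal end component $C$ has a period $p\le n$. Its states split into $p$ *cells*, numbered modulo $p$, and inner pairs lead from cell $i$ to cell $i+1$. Each state outside $Q_E$ forms a cell by itself. A vector in $\mathbb R^Q$ is *balanced* if it sums to zero on every cell.

A state in cell $i$ of $C$ has, at time $t$, the *shift* $i-t \bmod p$. Its *class* at time $t$ consists of $C$ and this shift. We use three immediate facts.

- An agent that uses inner pairs keeps its class.
- At each fixed time, the classes correspond bijectively to the cells of $Q_E$.
- The class of a state depends on the time only modulo $L=n!$.

We fix the following constants, all of which have polynomially many bits:
$$\ell=3n^2,\qquad \rho=\Big(\frac{\eta}{|A|}\Big)^{\ell},\qquad K=\frac{\ell}{\rho}=\sum_{j\ge0}(1-\rho)^{\lfloor j/\ell\rfloor},\qquad \Lambda=2\eta^{-n}.$$
An agent *wanders* if it chooses uniformly among the inner actions of its current state.

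**Lemma 2.** *Suppose an agent is in $Q_E$ at time $t$ and wanders. If $q'$ has the agent's class at time $t+\ell$, then the agent is in $q'$ at time $t+\ell$ with probability at least $\rho$.*

*Proof.* Let $p$ be the period of the component, and let its smallest cell have $m\le n/p$ states. The paths of length $p$ define a strongly connected aperiodic graph on this cell. By Wielandt's theorem [23], that graph has paths of every length at least $(m-1)^2+1$ between any two vertices.

There is a path of length $i<p$ from the agent's state to this cell, and a path of length $j<p$ from this cell to $q'$. The number $\ell-i-j$ is a multiple of $p$, and it is at least $n^2\ge pm^2$. Hence a path of length exactly $\ell$ leads to $q'$. Each of its edges is taken with probability at least $\eta/|A|$. ∎

The *exit mass* of a flow $y$ in a set $I$ of times is $\sum_{t\in I}\sum_{(q,a)\notin E}y_t(q,a)$. It bounds the probability of using an exit during $I$.

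**Lemma 3.** *The total exit mass of every flow is at most $\Lambda$.*

*Proof.* A *block* is the state set of a maximal end component, or a single state outside $Q_E$. Let $U_0=\emptyset$, and let $U_{i+1}$ be the union of the blocks in which every exit has a successor in $U_i$. This increasing sequence is constant from $U_n$ on.

Suppose that $U_n\ne Q$. In each block outside $U_n$, choose an exit with no successor in $U_n$. These exits and the inner pairs of these blocks never lead into $U_n$. A bottom strongly connected component of their graph is a union of blocks. It therefore gives an end component that contains an exit, which is impossible.

So each state $q$ has a least $r(q)\in\{1,\dots,n\}$ with $q\in U_{r(q)}$. Inner pairs preserve $r$, and each exit lowers $r$ with probability at least $\eta$. Hence an exit raises the expectation of $\eta^{r}\in[0,1]$ by at least $(1-\eta)\eta^n\ge\eta^n/2$. The expected number of exits is thus at most $2\eta^{-n}$. ∎

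### 3.2 From approximate flows to flows

A balanced error moves mass without changing its class. A strategy can repair such an error, so its effect fades geometrically.

**Lemma 4.** *Let $z_s,z_{s+1},\dots$ be a finite or infinite sequence of distributions supported on $E$, and let $x\in\mathcal D(Q)$. Suppose that $e_s=\hat z_s-x$ and $e_u=\hat z_u-\delta(z_{u-1})$, for $u>s$, are all balanced. Then there is a flow $y$ from $x$ at time $s$, supported on $E$, such that for all $u$,*
$$\|y_u-z_u\|\le\sum_{v=s}^{u}\|e_v\|\,(1-\rho)^{\lfloor (u-v)/\ell\rfloor}.$$

*Proof.* Since $e_v$ is balanced, the distribution $\hat z_v-e_v$ can be turned into $\hat z_v$ by moving total mass $\|e_v\|/2$ inside cells. Realize this by a random *jump* that depends only on the current state.

Define a process, the *guide*, that starts with law $x$. At each time $v$ it first jumps in this way, then picks an action by the counting strategy of $z$, and then moves according to $\delta$. Its pair at time $v$ has law $z_v$.

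The agent starts in the guide's initial state and simulates the guide. At each time, after the jump, there are two cases.

- If both are in the same state, the agent plays the guide's action, and the guide adopts the agent's successor state.
- If they are apart, the agent wanders, and the guide's move is sampled independently.

This does not change the law of the guide. Both use only inner pairs and jumps stay inside cells, so they always have the same class.

Suppose they are apart at some time. Given the past, they meet within the next $\ell$ steps with probability at least $\rho$. Indeed, we may let them evolve independently for these $\ell$ steps, which does not affect their first meeting. We then condition on the guide's path and apply Lemma 2.

If they are apart at time $u$, then for some $v\le u$ the guide jumped at time $v$ and they were apart at all times $v,\dots,u$. For a given $v$, this has probability at most $\frac12\|e_v\|(1-\rho)^{\lfloor (u-v)/\ell\rfloor}$. Summing over $v$ gives the bound, with $y_u$ the law of the agent's pair. ∎

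Let $\gamma,\beta>0$. A sequence $w$ is a *$(\gamma,\beta)$-pseudo-flow* if the times can be split into *quiet* and *noisy* ones, with time 0 noisy, such that:

- for each quiet $t$, both $w_{t-1}$ and $w_t$ are supported on $E$, the error $e_t$ is balanced, and $\|e_t\|\le\gamma$;
- $\sum_{t\text{ noisy}}(\gamma+\|e_t\|)\le\beta$.

**Lemma 5.** *Every $(\gamma,\beta)$-pseudo-flow $w$ is $2K\beta$-close to a flow.*

*Proof.* For each maximal run $s+1,s+2,\dots$ of quiet times, apply Lemma 4 to $w_s,w_{s+1},\dots$ with $x=\hat w_s$, and replace these terms by the resulting flow. The new sequence is $K\gamma$-close to $w$, and its errors vanish at quiet times.

At a noisy time $t$ the marginal $\hat w_t$ is unchanged, so the new error has norm at most $\|e_t\|+K\gamma$. The norms of the new errors therefore sum to at most $K\beta$. By Lemma 1, some flow is $(K\gamma+K\beta)$-close to $w$. Finally $\gamma\le\beta$, because time 0 is noisy. ∎

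### 3.3 From flows to approximate flows

A flow may use exits at every step, at an arbitrarily slow rate, whereas a pseudo-flow has boundedly many noisy steps. We cannot discard the slow exits, because together they may carry all the mass.

Instead, in a long interval with small exit mass, we carry out the exits at the beginning, at times with the correct residue modulo $L$. This causes a small deviation inside the interval. The point is that the deviation at the end of the interval is far smaller, so that it can be summed over all intervals.

The *tamed strategy* of a flow $y$ is defined on $Q_E$. It is the counting strategy of $y$, with each exit replaced by a fixed inner action of the same state.

**Lemma 6.** *Let $0<\zeta\le\theta\le1$ and $H=\ell\lceil 3LK^2/\zeta\rceil$, and let $t\ge s+2H$. Let $y$ be a flow with exit mass at most $\theta$ in $[s,t]$ and at most $\zeta$ in $[t-H,t]$. Then there are distributions $w_s,\dots,w_t$ such that:*

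1. *$\hat w_s=\hat y_s$, and $\hat w_u=\delta(w_{u-1})$ for $s<u\le t$, except at $u=s+H$, where the difference has norm at most $4\zeta$;*
2. *$w_{s+H},\dots,w_t$ are supported on $E$;*
3. *$\|w_u-y_u\|\le12K\theta$ for all $u$, and $\|w_t-y_t\|\le8K\zeta$.*

*Proof.* Consider a run of the counting strategy of $y$ from time $s$ to time $t$. Its *final class* is the class of its state at time $t$ if that state is in $Q_E$, and a fixed default class otherwise. The second case has probability at most $\zeta$, since all pairs of a state outside $Q_E$ are exits. Let $\mu$ be the law of the final class.

*Step 1: carrying out the exits early.* An agent starts at time $s$ with law $\hat y_s$. From its initial state, it generates a *virtual* run of the counting strategy of $y$, with virtual times $s,\dots,t$. Inner steps of the virtual run are simulated privately and take no real time. When the virtual run selects an exit $(q,a)$ at a virtual time $u<t$, the agent proceeds as follows.

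- If $q\in Q_E$, it wanders until it is in $q$ at a real time congruent to $u$ modulo $L$.
- It then plays $a$, and its real successor becomes the virtual state at time $u+1$.

When the virtual run reaches time $t$, the agent has *finished*. From then on it plays the tamed strategy if it is in $Q_E$, and arbitrarily otherwise.

Initially, and after each exit, the real and virtual states are equal and their times are congruent modulo $L$. Between exits, both keep their common class. So if $q\notin Q_E$, the agent is already in $q$ at a suitable time. If $q\in Q_E$, then $q$ has the agent's class at every real time congruent to $u$.

In the latter case, by Lemma 2, each attempt of at most $\ell+L$ steps succeeds with probability at least $\rho$. Given the past, an exit thus takes expected real time at most $(\ell+L)/\rho+1\le3LK$. The virtual run has the law prescribed by $y$, so its expected number of exits is at most $\theta\le1$. By Markov's inequality, the agent has not finished by time $s+H$ with probability at most $3LK/H\le\zeta$.

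Let $y'_u$ be the law of the agent's pair at real time $u$. Compare the agent with a second one that follows the counting strategy of $y$ from the same initial state. They can be coupled to coincide during $[s,s+H]$, unless the virtual run contains an exit or the second agent uses one. Each event has probability at most $\theta$. Hence
$$\|y'_u-y_u\|\le4\theta\qquad(s\le u\le s+H).$$
We set $w_u=y'_u$ for $s\le u<s+H$.

With probability at least $1-2\zeta$, the agent's class at time $s+H$ is the final class of its virtual run. In the remaining cases, relocate it to a state that has this class at time $s+H$. The resulting distribution $x$ is supported on $Q_E$, has class law $\mu$ at time $s+H$, and satisfies $\|x-\hat y'_{s+H}\|\le4\zeta$.

*Step 2: a target sequence with constant class law.* For $s+H\le u\le t$, let $\lambda_u$ be the exit mass of $y$ in $[u,t]$. Draw a run of the counting strategy of $y$. If it uses no exit in $[u,t]$, take its pair at time $u$. Otherwise, take a fixed inner pair whose state has the run's final class at time $u$. Let $z_u$ be the law of the pair taken.

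Then $z_u$ is supported on $E$, has class law $\mu$ at time $u$, and satisfies $\|z_u-y_u\|\le2\lambda_u$. As all class laws equal $\mu$, the vectors $\hat z_{s+H}-x$ and $\hat z_u-\delta(z_{u-1})$ are balanced. Their norms satisfy
$$\|\hat z_{s+H}-x\|\le2\theta+4\theta+4\zeta\le10\theta,\qquad \|\hat z_u-\delta(z_{u-1})\|\le4\lambda_{u-1}\le4\theta.$$

*Step 3: following the target.* Let $w_{s+H},\dots,w_t$ be the flow given by Lemma 4 for $z$ and $x$. Items 1 and 2 hold by construction. For $u\ge s+H$ we have $\|w_u-y_u\|\le10K\theta+2\theta\le12K\theta$.

It remains to bound the distance at time $t$. The errors of $z$ at times $v>t-H$ have norm at most $4\zeta$, so they contribute at most $4K\zeta$ to the bound of Lemma 4. The earlier errors have norm at most 2. With $h=H/\ell$, they contribute at most
$$2\sum_{j\ge H}(1-\rho)^{\lfloor j/\ell\rfloor}=2K(1-\rho)^h\le\frac{2K}{\rho h}\le2\zeta.$$
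Since $\|z_t-y_t\|\le2\zeta$, we get $\|w_t-y_t\|\le4K\zeta+4\zeta\le8K\zeta$. ∎

Given $0<\theta\le1$, let $J=\lfloor\Lambda/\theta\rfloor+1$ and $\zeta=\theta/J$. Let $H$ be as in Lemma 6, and let $B=J(J+2)(H+1)$.

**Lemma 7.** *Every flow $y$ is $12K\theta$-close to a sequence $w$ with $\sum_t\|e_t\|\le14K\theta$ and with the following property. There is a set $D$ of at most $B$ times, containing 0, such that for $t\notin D$ we have $e_t=0$ and both $w_{t-1}$ and $w_t$ are supported on $E$.*

*Proof.* Let $\sigma_t$ be the exit mass of $y$ in $[0,t]$, with $\sigma_{-1}=0$. Call $t$ a *cut* if $\lfloor\sigma_t/\theta\rfloor>\lfloor\sigma_{t-1}/\theta\rfloor$. By Lemma 3 there are at most $J-1$ cuts. The other times form at most $J$ maximal intervals, each with exit mass at most $\theta$.

At each cut we keep $w_t=y_t$ and put $t$ in $D$. There are three kinds of intervals.

*A finite interval with fewer than $(J+1)(H+1)$ times.* We keep $w=y$ on it and put all its times in $D$.

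*A longer finite interval, starting at $s$.* Split its last $J(H+1)$ times into $J$ windows of $H+1$ times. One window $[t-H,t]$ has exit mass at most $\theta/J=\zeta$, and $t\ge s+2H$. We define $w_s,\dots,w_t$ by Lemma 6 and keep $w=y$ on the rest of the interval.

This creates two errors, of norm at most $4\zeta$ at time $s+H$ and at most $8K\zeta$ at time $t+1$. We put in $D$ the times $s,\dots,s+H$ and the times of the interval after $t$. These are at most $(J+1)(H+1)$ times. If $t+1$ is not in the interval, it is a cut.

*The infinite interval, starting at $s$.* Move the mass of $\hat y_s$ that lies outside $Q_E$ to a fixed state of $Q_E$, and then play the tamed strategy. This process can be coupled to agree with the original one unless the latter uses an exit at some time from $s$ on. So its laws $w_u$ are within $2\theta$ of $y_u$, and they are supported on $E$. The only error is at time $s$ and has norm at most $2\theta$. We put $s$ in $D$.

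Altogether $0\in D$ and $|D|\le J(J+1)(H+1)+J\le B$. The norms of the errors sum to at most $12K\zeta J+2\theta\le14K\theta$. ∎

### 3.4 The abstraction

We now round to a grid. Its mesh is chosen after $B$, so that the noisy steps contribute little in total.

**Theorem 1.** *For every MDP $\mathcal M$ and every $0<\varepsilon\le1$:*

1. *(Existence). $\mathcal M$ has an $\varepsilon$-abstraction.*
2. *(Complexity). The vertices of this abstraction have bit size polynomial in $|\mathcal M|$ and $\log(1/\varepsilon)$. Its labels, initial vertices and edges can be computed or recognized in polynomial time.*

*Proof.* Let $\theta=\varepsilon/(30K^2)$, and let $B$ be the corresponding bound of Lemma 7. Put
$$k=|Q||A|,\qquad N=\lceil 6kB/\theta\rceil,\qquad \gamma=2k/N,\qquad \beta=15K\theta.$$
Then $3B\gamma\le\theta$. All these numbers have polynomially many bits. For $e\in\mathbb R^Q$, let $\mathrm{cost}(e)=1+\lceil\|e\|/\gamma\rceil$.

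The vertices are the tuples $(w,b)$, where $w\in\mathcal D(Q\times A)$ has coordinates in $\frac1N\mathbb Z$ and $b$ is an integer with $0\le b\le\beta/\gamma$. The label of $(w,b)$ is $w$. The vertex is initial if $b=\mathrm{cost}(\hat w-d_0)$. There is an edge from $(w,b)$ to $(w',b')$ if, with $e=\hat w'-\delta(w)$, one of the following holds:

- *(quiet)* $w$ and $w'$ are supported on $E$, $e$ is balanced, $\|e\|\le\gamma$, and $b'=b$;
- *(noisy)* $b'=b+\mathrm{cost}(e)$.

Item 2 is clear from this description.

First, every trace is a $(\gamma,\beta)$-pseudo-flow, since $\gamma+\|e\|\le\gamma\,\mathrm{cost}(e)$. By Lemma 5 it is $\varepsilon$-close to a flow, because $2K\beta=\varepsilon$.

Second, let $y$ be a flow, and take $w$ and $D$ from Lemma 7. We round $w$ in two stages, always moving a number up or down to an adjacent multiple of $1/N$ and leaving multiples of $1/N$ unchanged.

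We first round the masses of the cells. For $t\in D$, round the cell masses of $\hat w_t$ so that their sum remains 1. For $t\notin D$, the cell masses of $\hat w_t$ are those of $\hat w_{t-1}$ moved one cell forward, and we move the rounded masses forward in the same way.

We then round the coordinates of $w_t$ inside each cell so that they add up to the rounded mass of the cell. This is possible because that mass lies between the sum of the coordinates rounded down and their sum rounded up. Call the result $w'_t$.

Supports do not grow, and $\|w'_t-w_t\|\le k/N=\gamma/2$. So the errors of $w'$ satisfy $\|e'_t\|\le\|e_t\|+\gamma$. For $t\notin D$, the error $e'_t$ is balanced by our choice of cell masses, and the quiet condition holds. For the other times,
$$\gamma\sum_{t\in D}\mathrm{cost}(e'_t)\le\sum_{t\in D}\big(3\gamma+\|e_t\|\big)\le\theta+14K\theta\le\beta.$$
Hence $w'$ is a trace. Its distance from $y$ is at most $12K\theta+\gamma/2\le\varepsilon$ at every time. ∎

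The number of vertices is at most exponential, and no polynomial bound is possible. Take a Markov chain made of disjoint cycles whose lengths are the first $m$ primes, with mass $1/m$ on one state of each cycle. Its distributions within one period are pairwise at distance at least $2/m$. For $\varepsilon<1/m$, an abstraction therefore needs at least as many vertices as the product of these primes.

## 4 Verification and Synthesis

We use the abstraction to solve $\omega$-regular and mean-payoff objectives. In both cases the witness is a lasso in a finite graph. The following lemma turns a lasso into a simple strategy.

**Lemma 8.** *Let $w$ be $\varepsilon$-close to a flow $y$, and suppose that $w_{t+P}=w_t$ for all $t\ge T$. Then $w$ is $3\varepsilon$-close to the outcome of an ultimately periodic strategy with prefix $T$ and period $P$.*

*Proof.* For $T\le t<T+P$, consider the averages $\frac1j\sum_{i<j}y_{t+iP}$. Along some sequence of values of $j$ they all converge. Call the limits $z_t$, and extend $z$ periodically.

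By convexity, $\|z_t-w_t\|\le\varepsilon$. Moreover $\hat z_{t+1}=\delta(z_t)$ for all $t\ge T$. Inside the period this holds for the averages themselves, and at the end of the period it holds for them up to $2/j$.

The sequence $y_0\dots y_{T-1}z_Tz_{T+1}\dots$ thus has a single error, at time $T$, of norm at most $2\varepsilon$. Its counting strategy is ultimately periodic, and Lemma 1 gives the bound. ∎

### 4.1 ω-regular specifications

The upper bound comes from a product with the abstraction. We first show that the problem is hard even for a fixed formula, so that the hardness is not merely that of LTL.

**Lemma 9.** *Approximate synthesis is PSPACE-hard for specifications of the form $(f_0\ge0\vee f_1\ge0)\ \mathsf U\ (f_2\ge0\wedge f_3\ge0)$.*

*Proof.* It is PSPACE-complete to decide whether $m$ complete deterministic automata over $\{0,1\}$ accept a common word [18]. Let $R$ be the product of their sizes. If there is a common word, there is one of length less than $R$.

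The MDP has actions $0,1$ and consists of the disjoint union of the automata and two states $c,c'$. The state $c'$ is absorbing. On both actions, $c$ moves to $c'$ with probability $\frac1{2R}$ and stays otherwise. Initially $c$ has mass $\frac12$, and the initial state of each automaton has mass $\frac1{2m}$. The atoms are as follows:

- for $a\in\{0,1\}$, $f_a$ is minus the mass that is in the automata and plays $1-a$;
- $f_2$ is minus the mass in rejecting states of the automata;
- $f_3$ is the mass of $c$ minus $\frac14$.

If there is a common word of length $t<R$, playing it satisfies the specification, because $\frac12(1-\frac1{2R})^t\ge\frac14$. The value is then at least 0.

Conversely, let $\tau=\frac1{8mR}$, and suppose that a flow satisfies $\varphi^{-\tau}$, with the right-hand side of the until holding at time $t$. From $f_3\ge-\tau\ge-\frac18$ we get $t\le2R\ln4<3R$. For each $u<t$, choose a letter $a_u$ with $f_{a_u}\ge-\tau$ at time $u$. At most $t\tau$ of the mass in the automata deviates from the word $a_0\dots a_{t-1}$.

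If some automaton rejected this word, the mass in rejecting states at time $t$ would be at least $\frac1{2m}-t\tau>\tau$. This contradicts $f_2\ge-\tau$. So when there is no common word, the value is at most $-\tau$. Precision $\tau/3$ separates the two cases. ∎

The formula of Lemma 9 is also expressed by a Büchi automaton with two states.

**Theorem 2.** *For LTL and Büchi specifications on the distributions of an MDP:*

1. *(Complexity). The approximate synthesis problem is PSPACE-complete.*
2. *(Memory). For every $\varepsilon>0$, some ultimately periodic strategy has margin at least $\mathrm{val}(\varphi)-\varepsilon$. Its prefix and period are at most exponential in the size of the input.*

*Proof.* Let $\varepsilon'=\varepsilon/5$, and take the $\varepsilon'$-abstraction of Theorem 1. The supremum of the margins of its traces is within $\varepsilon'$ of $\mathrm{val}(\varphi)$.

An LTL formula has an equivalent Büchi automaton whose states have polynomial size and whose transitions can be checked in polynomial space [22]. For a rational $\tau$, we can therefore decide in nondeterministic polynomial space whether some trace satisfies $\varphi^\tau$. It suffices to guess, vertex by vertex, an accepting lasso in the product of the abstraction and the automaton. Savitch's theorem and binary search on $\tau$ give the upper bound. The lower bound is Lemma 9.

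For item 2, let $\tau=\mathrm{val}(\varphi)-2\varepsilon'$. If $\tau<-1$, any strategy will do. Otherwise some trace has margin greater than $\tau$, so it satisfies $\varphi^\tau$. The product then has an accepting lasso of at most exponential length. By Lemma 8, the trace of this lasso is $3\varepsilon'$-close to the outcome of an ultimately periodic strategy. That outcome has margin at least $\mathrm{val}(\varphi)-5\varepsilon'$. ∎

**Corollary 1.** *There is an algorithm that decides whether some strategy satisfies $\varphi$, and that terminates on every instance with $\mathrm{val}(\varphi)\ne0$.*

*Proof.* Apply Theorem 2 with $\varepsilon=\frac12,\frac14,\dots$ until the answer exceeds $\varepsilon$ in absolute value. This determines the sign of $\mathrm{val}(\varphi)$. A positive value means that some flow satisfies $\varphi$, and a negative value means that none does. ∎

### 4.2 Mean-payoff objectives and independent agents

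Consider MDPs $\mathcal M_1,\dots,\mathcal M_m$, where $m$ is part of the input. Let $f(y^1,\dots,y^m)\in[0,1]$ be a function of one distribution over pairs for each MDP. We assume that $f$ is 1-Lipschitz in each argument, and that it can be evaluated at rational points to any given precision in polynomial space. No convexity is assumed. Define
$$v^-=\sup\ \liminf_{T\to\infty}\frac1T\sum_{t<T}f(y^1_t,\dots,y^m_t),$$
where the supremum ranges over all tuples of flows. Define $v^+$ in the same way with $\limsup$.

**Theorem 3.** *We have $v^-=v^+$, and:*

1. *(Complexity). This value can be computed within $\varepsilon$ in polynomial space.*
2. *(Memory). For every $\varepsilon>0$, some tuple of ultimately periodic strategies is $\varepsilon$-optimal.*

*Proof.* Let $\varepsilon'=\varepsilon/4$. Take an $(\varepsilon'/m)$-abstraction of each MDP, and form their synchronous product. Weight each vertex by the value of $f$ on its labels. Let $\nu$ be the largest mean weight of a cycle that is reachable from an initial vertex.

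Every infinite path from an initial vertex has upper average weight at most $\nu$, as one sees by decomposing it into simple cycles. Some lasso has average weight exactly $\nu$. By the Lipschitz property, both $v^-$ and $v^+$ are within $\varepsilon'$ of $\nu$. As $\varepsilon$ is arbitrary, $v^-=v^+$.

The mean $\nu$ is attained on a simple cycle, whose length is at most exponential. A nondeterministic polynomial-space algorithm can guess a lasso, add up the weights on its cycle with each weight evaluated within $\varepsilon'$, and compare the mean with a threshold. Savitch's theorem and binary search give item 1.

For item 2, apply Lemma 8 to each component of an optimal lasso. The resulting strategies achieve at least $\nu-3\varepsilon'\ge v^--\varepsilon$. ∎

In a *team of independent agents*, agent $i$ controls $\mathcal M_i$, observes only its own history, and randomizes privately. At each step the team earns a reward $r(q_1,a_1,\dots,q_m,a_m)\in[0,1]$, given by a table or a Boolean circuit. This is the transition-independent model of [8], with an arbitrary joint reward and without external state features.

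**Corollary 2.** *The optimal long-run average expected reward of a team of independent agents, over all history-dependent randomized strategies, can be computed within $\varepsilon$ in polynomial space. Ultimately periodic strategies are $\varepsilon$-optimal.*

*Proof.* The runs of the agents are independent, so the expected reward at time $t$ is
$$f(y^1_t,\dots,y^m_t)=\sum_{q_1,a_1,\dots,q_m,a_m} r(q_1,a_1,\dots,q_m,a_m)\prod_i y^i_t(q_i,a_i).$$
This function is 1-Lipschitz in each argument and can be evaluated in polynomial space. By Lemma 1, the tuples of outcomes are exactly the tuples of flows, so Theorem 3 applies. ∎

The same argument applies to any Lipschitz function of the distributions of a swarm, including the visit frequencies of locations studied in [16].

## References

1. Agrawal, M., Akshay, S., Genest, B., Thiagarajan, P.S.: Approximate verification of the symbolic dynamics of Markov chains. J. ACM 62(1) (2015). Preliminary version in Proc. of LICS (2012)
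2. Akshay, S., Antonopoulos, T., Ouaknine, J., Worrell, J.: Reachability problems for Markov chains. Inf. Process. Lett. 115(2) (2015)
3. Akshay, S., Chatterjee, K., Meggendorfer, T., Žikelić, Đ.: MDPs as distribution transformers: affine invariant synthesis for safety objectives. In: Proc. of CAV (2023)
4. Akshay, S., Chatterjee, K., Meggendorfer, T., Žikelić, Đ.: Certified policy verification and synthesis for MDPs under distributional reach-avoidance properties. In: Proc. of IJCAI (2024)
5. Akshay, S., Genest, B., Vyas, N.: Distribution-based objectives for Markov decision processes. In: Proc. of LICS (2018)
6. Akshay, S., Neysari, O., Žikelić, Đ.: Omega-regular verification and control for distributional specifications in MDPs. In: Proc. of CONCUR (2025)
7. de Alfaro, L.: Formal Verification of Probabilistic Systems. Ph.D. thesis, Stanford University (1997)
8. Becker, R., Zilberstein, S., Lesser, V., Goldman, C.V.: Solving transition independent decentralized Markov decision processes. J. Artif. Intell. Res. 22 (2004)
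9. Chadha, R., Korthikanti, V.A., Viswanathan, M., Agha, G., Kwon, Y.: Model checking MDPs with a unique compact invariant set of distributions. In: Proc. of QEST (2011)
10. Derman, C., Strauch, R.E.: A note on memoryless rules for controlling sequential control processes. Ann. Math. Statist. 37(1) (1966)
11. Doyen, L.: Stochastic games with synchronizing objectives. In: Proc. of LICS (2022). arXiv:2202.12767
12. Doyen, L., Massart, T., Shirmohammadi, M.: Robust synchronization in Markov decision processes. In: Proc. of CONCUR (2014). arXiv:1402.2840
13. Doyen, L., Massart, T., Shirmohammadi, M.: The complexity of synchronizing Markov decision processes. J. Comput. Syst. Sci. 100 (2019). arXiv:1604.01942
14. Fainekos, G.E., Pappas, G.J.: Robustness of temporal logic specifications for continuous-time signals. Theor. Comput. Sci. 410(42) (2009)
15. Hong, Y., Xie, Q., Chen, Y., Wang, W.: Restless bandits with average reward: breaking the uniform global attractor assumption. In: Proc. of NeurIPS (2023). arXiv:2306.00196
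16. Jonáš, M., Kučera, A., Kůr, V., Mačák, J.: Steady-state strategy synthesis for swarms of autonomous agents. In: Proc. of IJCAI (2025)
17. Korthikanti, V.A., Viswanathan, M., Agha, G., Kwon, Y.: Reasoning about MDPs as transformers of probability distributions. In: Proc. of QEST (2010)
18. Kozen, D.: Lower bounds for natural proof systems. In: Proc. of FOCS (1977)
19. Madani, O., Hanks, S., Condon, A.: On the undecidability of probabilistic planning and related stochastic optimization problems. Artif. Intell. 147 (2003)
20. Petrik, M., Zilberstein, S.: Average-reward decentralized Markov decision processes. In: Proc. of IJCAI (2007)
21. Pola, G., Girard, A., Tabuada, P.: Approximately bisimilar symbolic models for nonlinear control systems. Automatica 44(10) (2008)
22. Vardi, M.Y., Wolper, P.: Reasoning about infinite computations. Inf. Comput. 115(1) (1994)
23. Wielandt, H.: Unzerlegbare, nicht negative Matrizen. Math. Z. 52 (1950)
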